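\documentclass[11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Emergent Universe from a Dynamical Wormhole without Exotic Matter in Six and Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when a dynamical wormhole can be the seed of an emergent universe (EU) in higher dimensional Einstein gravity without exotic matter. The wormhole is spherical and mirror symmetric, has no redshift, and is accompanied by $n$ compact extra dimensions whose metric may depend on all the coordinates. We prove that the null energy condition (NEC) can hold if and only if the universe is closed and $n\ge2$. In every dimension $D\ge 6$ we obtain exact, geodesically complete solutions whose four dimensional part consists of two closed Friedmann universes joined by a throat which is present at all times. They emerge from a static state, end in exponential expansion, and obey the dominant energy condition everywhere. The source is a fluid with the non-linear equation of state of the EU model together with a ghost-free sigma model. The throat can be arbitrarily small compared with the two universes, and the extra dimensions arbitrarily small compared with the throat. The Friedmann regions can extend up to a critical angle, which we determine, and no further. We also find the critical angle for static extra dimensions and the optimal power law between the radius of the throat and the length of the neck.
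\end{abstract}

\maketitle

\section{Introduction}

A static traversable wormhole in General Relativity needs matter which violates the null energy condition (NEC) \cite{MT,HV}. Time dependence weakens this requirement. Kar and Sahdev \cite{KS} found evolving wormholes which obey the weak energy condition for a finite time, and Zangeneh {\it et al.} \cite{ZLR} found higher dimensional examples which obey the NEC. Maeda, Harada and Carr \cite{MHC} connected two Friedmann universes using matter which obeys the dominant energy condition (DEC). Bronnikov, Kashargin and Sushkov \cite{BKS} connected two closed Friedmann universes using dust. The solutions of Refs.~\cite{MHC,BKS} begin at a singularity, and in an evolving Morris--Thorne metric the violation of the NEC returns when the expansion is switched off \cite{VH}.

The emergent universe (EU) avoids the initial singularity in just this way, being static in the infinite past \cite{EM}. Mukherjee {\it et al.} \cite{Muk} realized it with the equation of state $P=A\rho-B\sqrt\rho$. Paul \cite{Paul} proposed that the static phase is seeded by the throat of a dynamical wormhole in $D$ dimensions, and reported that no exotic matter is needed if the universe is open or closed. We shall see in Sec.~II that those solutions do violate the NEC. A later study of wormholes in the EU also has a violation at the throat \cite{Sen}. It remains to find out whether the proposal can be realized with normal matter.

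Compact extra dimensions have been tried as a substitute for exotic matter. In Refs.~\cite{DD,Kuh} the violation moves away from the throat or into the extra direction. In Ref.~\cite{Kar} it is absent, but the extra circle shrinks to zero size at the throat. Bronnikov and Starobinsky \cite{BS} excluded static wormholes with two flat ends in ghost-free scalar-tensor theories. Simmonds and Visser \cite{SV} recently showed that removing all violations from an asymptotically flat Kaluza--Klein wormhole forces the fifth dimension to decompactify, and they remarked that further dimensions do not help. We find that in a closed universe a second extra dimension does help.

We use several known ideas from geometry. Lott \cite{Lott} showed that a small warped sphere converts positive Bakry--\'Emery curvature into positive Ricci curvature. Pro and Wilhelm \cite{PW} showed that a space with positive Ricci curvature can fibre over a base with some negative Ricci curvature. Closest to our neck is that of Reiser and Tripaldi \cite{RT}, in which a weight compensates a convex radius function. Their neck joins the boundary of a small ball to an equator. Here both universes have to extend beyond their equators, and we find how far they can do so. The use of a sigma model with a target built from the Ricci tensor comes from Refs.~\cite{OP,GZ,Vas}; see also Ref.~\cite{DK}.

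The main result of this paper is that, for the metrics specified in Sec.~II, an emergent wormhole without exotic matter exists if and only if the universe is closed and there are at least two extra dimensions. Throughout, the throat is a minimal sphere in the geometry of the large dimensions, and the energy conditions refer to the total $D$-dimensional stress tensor.

Section II gives the field equations. In Sec.~III we derive necessary conditions, including a bound on the angular size of the two Friedmann regions. In Sec.~IV we construct shape functions for all angles below this bound, and in Sec.~V we obtain the cosmological solutions and their matter content. Static extra dimensions are treated in Sec.~VI and the size of the throat in Sec.~VII. We close with a discussion.

\section{The Gravitational Action and Field Equations in Higher Dimensions}

In units with $8\pi G_D=1$ and unit speed of light, the action and the field equations are
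\begin{equation}
I=\int d^Dx\sqrt{-g}\left(\tfrac12R+L_m\right),\qquad R_{AB}-\tfrac12Rg_{AB}=T_{AB}.
\end{equation}
The NEC is therefore $\Ric(k,k)\ge0$ for all null $k$. For a diagonal stress tensor the DEC is $\rho\ge|P_i|$.

We write $D=m+2+n$ with $m\ge2$ and $n\ge0$. Four large dimensions correspond to $m=2$. The metric is
\begin{equation}\label{metric}
ds^2=-dt^2+S(t)^2\gamma+h_{ab}(t,x,y)\,dy^ady^b,\qquad \gamma=dl^2+r(l)^2d\Omega_m^2 .
\end{equation}
Here $x$ is a point of the large space, and $h$ is any smooth family of Riemannian metrics on a compact $n$-manifold. Dots and primes denote derivatives with respect to $t$ and $l$. With $r'^2=1-\alpha(r)$ one has $\gamma=dr^2/(1-\alpha)+r^2d\Omega_m^2$, where $\alpha$ is the dimensionless shape function. The case $n=0$ is the metric of Ref.~\cite{Paul}.

We call (\ref{metric}) an {\it emergent wormhole} if the following hold.
\begin{itemize}
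\item The function $r$ is even, with $r(0)=r_0>0$ and $r''(0)>0$ (flaring out).
\item The metric $\gamma$ is smooth and complete. Thus either $r>0$ for all real $l$, which includes the flat and open universes, or the space closes at two regular poles $l=\pm L$. We call the latter case closed.
\item $S\to1$, $\dot S\to0$ and $\ddot S\to0$ as $t\to-\infty$.
\end{itemize}

Let $d\eta=dt/S$, $\cH=\dot S=S_\eta/S$ and $H=\dot S/S$. Both $\cH$ and $\cH_\eta=S\ddot S$ tend to zero as $\eta\to-\infty$. Fix $y$ and put $\psi(\eta,x)=\ln\sqrt{\det h}$. For a vector $k$ along the large dimensions,
\begin{equation}
\Ric(k,k)=\widehat{\Ric}(k,k)-\widehat\nabla^2\psi(k,k)-\tfrac14\,\mathrm{tr}\left[(h^{-1}\partial_kh)^2\right],
\end{equation}
where hats refer to $-dt^2+S^2\gamma$ and $\widehat\nabla^2$ is the Hessian. By the Cauchy--Schwarz inequality, $\frac14\mathrm{tr}[(h^{-1}\partial_kh)^2]\ge(\partial_k\psi)^2/n$. Take $k=\partial_\eta+e$, with $e$ a unit vector of $\gamma$, and write $\psi_e=d\psi(e)$. The conformal transformation to $-d\eta^2+\gamma$ gives
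\begin{equation}\label{null}
\Ric(k,k)\le\Ric_\gamma(e,e)+m(\cH^2-\cH_\eta)-\psi_{\eta\eta}-2\psi_{\eta e}-\nabla^2\psi(e,e)
+2\cH(\psi_\eta+\psi_e)-\frac{(\psi_\eta+\psi_e)^2}{n},
\end{equation}
where $\nabla$ is the connection of $\gamma$. Equality holds if $h=b(t,x)^2d\Omega_n^2$. It also holds for $n=0$, with the terms in $\psi$ omitted.

For $n=0$ and radial $e$, Eq.~(\ref{null}) becomes
\begin{equation}
\rho+P_r=(D-2)\left(\frac{1}{2rS^2}\frac{d\alpha}{dr}-\dot H\right).
\end{equation}
At the throat this tends to $-(D-2)r''(0)/r_0<0$ as $t\to-\infty$, so $n=0$ always requires exotic matter. In Ref.~\cite{Paul} the open and the closed models have the same shape function, $\alpha=(r_0^{D-3}+r_0^{D-1})r^{3-D}-r^2$, and the scale factor has $\dot H>0$. Hence $\rho+P_r<0$ everywhere in those models. From now on $n\ge1$.

The static part of (\ref{null}) is the Bakry--\'Emery tensor
\begin{equation}
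\cR_n[\psi]=\Ric_\gamma-\nabla^2\psi-\frac1n\,d\psi\otimes d\psi ,
\end{equation}
which is concave in $\psi$. For $\psi=\psi(l)$ its radial and tangential eigenvalues are
\begin{equation}\label{eig}
\cR_\parallel=-m\frac{r''}{r}-\psi''-\frac{\psi'^2}{n},\qquad
\cR_\perp=-\frac{r''}{r}+(m-1)\frac{1-r'^2}{r^2}-\frac{r'\psi'}{r}.
\end{equation}
We introduce
\begin{equation}
u=r',\qquad q=-r\psi',\qquad F(u,q)=uq+\frac{q^2}{n},\qquad E(u,q)=(m-1)(1-u^2)+uq .
\end{equation}
Then
\begin{equation}\label{uq}
r^2\cR_\parallel=r(q-mu)'-F,\qquad r^2\cR_\perp=E-ru' .
\end{equation}

\section{Null Energy Condition in the Static Past}

Suppose that an emergent wormhole obeys the NEC at all sufficiently early times. The extra dimensions need not become static, so we first average over time. The mean of (\ref{null}) for $e$ and $-e$ gives
\begin{equation}
\cR_n[\psi](e,e)\ge\psi_{\eta\eta}-2\cH\psi_\eta+\frac{\psi_\eta^2}{n}-m(\cH^2-\cH_\eta).
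\end{equation}
Let $\phi(\eta)$ be smooth with compact support and $\int\phi^2d\eta=1$, and put $\bar\psi=\int\phi^2\psi\,d\eta$. Multiply by $\phi^2$ and integrate by parts. Using concavity and
$2\phi\psi_\eta(\phi_\eta+\cH\phi)\le\phi^2\psi_\eta^2/(2n)+2n(\phi_\eta+\cH\phi)^2$, we obtain
\begin{equation}\label{avg}
\cR_n[\bar\psi](e,e)\ge\frac1{2n}\int\phi^2\psi_\eta^2\,d\eta-\epsilon,\qquad
\epsilon=\int\left[2n(\phi_\eta+\cH\phi)^2+m\phi^2|\cH^2-\cH_\eta|\right]d\eta .
\end{equation}
If $\phi$ is stretched and its support is moved to $-\infty$, then $\epsilon\to0$. By concavity we may also average $\bar\psi$ over the rotations and the reflection $l\to-l$. Thus for every $\epsilon>0$ there is a smooth even function $\psi(l)$, depending on $\epsilon$, such that
\begin{equation}\label{eps}
\cR_\parallel\ge-\epsilon,\qquad\cR_\perp\ge-\epsilon .
\end{equation}

\subsection{Flat or Open Universe}

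Put $\Theta=mr'/r+\psi'$, so that $\Theta(0)=0$. The radial inequality in (\ref{eps}) gives
\begin{equation}\label{ray}
\Theta'\le\epsilon-m\frac{r'^2}{r^2}-\frac{\psi'^2}{n}\le\epsilon-\frac{\Theta^2}{m+n}.
\end{equation}
Suppose $r>0$ for all $l$. Then $\Theta\ge-\sqrt{(m+n)\epsilon}$, since otherwise $\Theta$ would diverge at finite $l$. Integrating the first inequality from $0$ to any $l_1>0$ gives
\begin{equation}
m\int_0^{l_1}\frac{r'^2}{r^2}\,dl\le\epsilon l_1+\sqrt{(m+n)\epsilon}.
\end{equation}
Letting $\epsilon\to0$ shows that $r$ is constant, which contradicts flaring out. So the universe is closed.

\subsection{Closed Universe with One Extra Dimension}

For $n=1$ we have $h=e^{2\psi}dy^2$. The slices $y=\mathrm{const}$ are totally geodesic, so the Ricci tensor has no mixed components. The NEC for $\partial_t+e^{-\psi}\partial_y$ is
\begin{equation}\label{fifth}
\Delta\psi+|\nabla\psi|^2\le(m+1)(\cH\psi_\eta-\cH_\eta).
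\end{equation}
Take the trace of (\ref{avg}) and integrate over the closed space. The Laplacian drops out, so $\iint\phi^2\psi_\eta^2$ stays bounded as $\epsilon\to0$. Integrating (\ref{fifth}) with the weight $\phi^2$ and using the Cauchy--Schwarz inequality, we find
\begin{equation}
\int|\nabla\bar\psi|^2\le(m+1)\iint\phi^2(\cH\psi_\eta-\cH_\eta)\longrightarrow0 .
\end{equation}
Hence $\nabla^2\bar\psi\to0$ in the sense of distributions. But (\ref{avg}) implies $\Ric_\gamma\ge\nabla^2\bar\psi-\epsilon\gamma$, and so $\Ric_\gamma\ge0$. This is false at the throat, where the radial Ricci curvature is $-mr''(0)/r_0$. We have shown:

\medskip\noindent
{\bf Result 1.} {\it An emergent wormhole which obeys the NEC is closed and has $n\ge2$. In particular $D\ge6$.}

\subsection{Closed Universe and the Critical Angle}

Suppose now that each side of the wormhole is a closed Friedmann universe of comoving radius $a$, from its pole up to a polar angle $\chi_0$ beyond the equator:
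\begin{equation}\label{cap}
r=a\sin\chi,\qquad \chi=\frac{L-|l|}{a}\in[0,\chi_0],\qquad\frac\pi2<\chi_0<\pi .
\end{equation}
We call $\chi_0$ the mouth angle. The mouths are at $l=\pm l_0$, where $l_0=L-a\chi_0>0$, and $u(l_0)=u_0=-\cos\chi_0$. The neck $|l|<l_0$ may have any shape. We shall bound $q(l_0)$ from both sides.

In the Friedmann region let $w=e^{\psi/n}$. The radial inequality in (\ref{eps}) is $w_{\chi\chi}\le\mu_\epsilon^2w$, where $\mu_\epsilon^2=(m+\epsilon a^2)/n$. Regularity at the pole gives $w_\chi(0)=0$. Hence $w_\chi\cosh\mu_\epsilon\chi-\mu_\epsilon w\sinh\mu_\epsilon\chi$ starts at zero and does not increase. Since $q=n\sin\chi\;w_\chi/w$ for $l>0$,
\begin{equation}\label{upper}
q(l_0)\le n\mu_\epsilon\sin\chi_0\tanh\mu_\epsilon\chi_0 .
\end{equation}

For the neck, define $Q(u)$ by
\begin{equation}\label{Q}
\frac{dQ}{du}=m+\frac{F(u,Q)}{E(u,Q)},\qquad Q(0)=0,
\end{equation}
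for $u\ge0$, and by $Q=mu$ for $u<0$. For $u\ge0$ the solution satisfies $Q\ge mu$, so that $E\ge m-1+uQ/m$. Thus $F/E$ grows at most linearly in $Q$ away from $u=0$, and the solution exists for all $u$. The function $Q$ is $C^1$. Its excess slope $Z=dQ/du-m$ satisfies $Z\ge0$ and $ZE(u,Q)\le F(u,Q)$ for all real $u$.

Put $W=q-Q(u)$, so that $W(0)=0$. Equations (\ref{uq}) and (\ref{eps}) give
\begin{align}
rW'&=r(q-mu)'-Zru'\ \ge\ F(u,q)-ZE(u,q)-\epsilon r^2(1+Z)\nonumber\\
&\ge\left(u+\frac{2Q}{n}-uZ\right)W-\epsilon r^2(1+Z).
\end{align}
In the last step we substituted $q=Q+W$ and dropped the non-negative terms $W^2/n$ and $F(u,Q)-ZE(u,Q)$. The coefficients depend only on the fixed function $r(l)$. Integration over $[0,l_0]$ therefore gives $q(l_0)\ge Q(u_0)-C\epsilon$, with $C$ independent of $\epsilon$. We compare with (\ref{upper}) and let $\epsilon\to0$. The result is $\Xi(\chi_0)\le0$, where
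\begin{equation}\label{Xi}
\Xi(\chi)=\frac{Q(-\cos\chi)}{\sin\chi}-\sqrt{mn}\,\tanh\left(\sqrt{m/n}\;\chi\right).
\end{equation}
On $(\pi/2,\pi)$ the first term has derivative at least $m$, while the subtracted term has derivative less than $m$. Also $\Xi(\pi/2)<0$, and $\Xi\to\infty$ as $\chi\to\pi$. So $\Xi$ is increasing and has exactly one zero, which we denote by $\chi_*(m,n)$.

\medskip\noindent
{\bf Result 2.} {\it If an emergent wormhole with Friedmann regions (\ref{cap}) obeys the NEC, then $\chi_0\le\chi_*(m,n)$.}
\medskip

Since $Q\ge mu$ and $\tanh z<z$, the critical angle satisfies $-\cot\chi_*<\chi_*$. This gives $\chi_*<2.8$ in all dimensions.

\section{Wormhole Solutions}

Let $\pi/2<\chi_0<\chi_*(m,n)$. We construct $r(l)$ and $\psi(l)$ with $\cR_n[\psi]>0$ everywhere. Here, as in the derivation of the bound $\chi_0\le\chi_*$ from (\ref{eps}), $n$ may be any positive real number.

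\subsection{Shape Function for a General Mouth Angle}

We describe the neck by a smooth odd function $q(u)$ and a smooth positive even function $v(u)$ on $|u|\le u_0$. Set
\begin{equation}\label{neck}
r=a\sin\chi_0\,\exp\left(-\int_u^{u_0}\frac{z\,dz}{v(z)}\right),\qquad
l=\int_0^u\frac{r(z)}{v(z)}\,dz,\qquad\psi'=-\frac qr,\qquad\psi(0)=0 .
\end{equation}
Then $r$ and $\psi$ are smooth even functions of $l$, with $r'=u$ and $rr''=v>0$. The shape function $\alpha=1-u^2$ has $\alpha(r_0)=1$ and $d\alpha/dr=-2v/r<0$. We require
\begin{equation}\label{cond}
\left(\frac{dq}{du}-m\right)v>F,\qquad v<E,\qquad
0<q(u_0)<\sqrt{mn}\,\sin\chi_0\tanh\left(\sqrt{m/n}\;\chi_0\right).
\end{equation}
By (\ref{uq}), the first two conditions say that $\cR_n[\psi]>0$ in the neck.

To satisfy them, take constants $0<c<\delta$ and define
\begin{equation}\label{choice}
\frac{dq}{du}=m+\delta+\frac FE,\qquad q(0)=0,\qquad v=E\,\frac{F+cE}{F+\delta E}.
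\end{equation}
As for $Q$, the solution has $E>0$ and $F\ge0$. It is odd, and $v$ is even, because $E$ and $F$ are unchanged by $(u,q)\to(-u,-q)$. We have $(dq/du-m)v=F+cE>F$ and $v<E$. Since $\Xi(\chi_0)<0$ and $q(u_0)\to Q(u_0)$ as $\delta\to0$, the third condition holds for small $\delta$.

Fix such a $\delta$. Then $v\le(F+cE)/\delta\le C(u^2+c)$, so the integral $\int_0^{u_0}z\,dz/v$ diverges as $c\to0$. By continuity in $c$, every sufficiently small value of $r_0/a$ occurs.

In the Friedmann regions we take
\begin{equation}
r=a\sin\chi,\qquad\psi=n\ln\cosh\mu\chi+\mathrm{const}.
\end{equation}
By the third condition in (\ref{cond}) there is a $\mu\in(0,\sqrt{m/n})$ with $n\mu\sin\chi_0\tanh\mu\chi_0=q(u_0)$. With a suitable constant, $r$ and $\psi$ are then $C^1$ at the mouths. The metric and $\psi$ are smooth at the poles, and
\begin{equation}
a^2\cR_\parallel=m-n\mu^2>0,\qquad a^2\cR_\perp=m-n\mu\cot\chi\tanh\mu\chi\ge m-n\mu^2>0 .
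\end{equation}

The second derivatives have finite jumps at the mouths. To remove them, mollify $r$ and $\psi$ there with the same kernel, and return to the original functions with a fixed cutoff. The expressions (\ref{eig}) are affine in $(r'',\psi'')$, with coefficients which are continuous across the mouth. As the width of the kernel tends to zero, the new eigenvalues differ uniformly by $o(1)$ from averages of the old ones, so they stay positive. If we start from a mouth angle slightly larger than $\chi_0$, the region $\chi\le\chi_0$ is left unchanged. We obtain a smooth closed wormhole with $\cR_n[\psi]>0$, on which $\psi$ is largest at the throat.

\subsection{Shape Functions in Closed Form}

Take $q=\kappa u$ with $\kappa>m$, and $v=\lambda u^2+c$ with $c>0$ and
\begin{equation}\label{lam}
\lambda\ge\frac{\kappa(1+\kappa/n)}{\kappa-m}.
\end{equation}
The first condition in (\ref{cond}) then holds identically. The other two hold if $c$ and $\chi_0-\pi/2$ are small enough. Equation (\ref{neck}) integrates to
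\begin{equation}\label{closed}
\alpha(r)=1-\frac c\lambda\left[\left(\frac r{r_0}\right)^{2\lambda}-1\right],\qquad
e^\psi=\left(\frac{r_0}{r}\right)^\kappa,\qquad
r_0=a\sin\chi_0\left(1+\frac{\lambda u_0^2}{c}\right)^{-1/(2\lambda)}.
\end{equation}

For $m=2$ and any $n\ge2$ one may take $\kappa=4$, $\lambda=6$, $\chi_0=2$ and $0<c<0.4$. The condition $v<E$ is then $3u^2+c<1$, and $3u_0^2<0.52$. The last condition in (\ref{cond}) is strongest for $n=2$, where it follows from $4|\cos2|<1.67$ and $2\sin2\tanh2>1.75$. The inequalities are strict, so
\begin{equation}
2<\chi_*(2,n)<2.8\qquad(n\ge2).
\end{equation}
In this example each Friedmann region contains the fraction $(2-\sin2\cos2)/\pi>3/4$ of the volume of a full three-sphere.

\section{Higher Dimensional Closed Emergent Universe}

Let $n\ge2$ be an integer. With $r$ and $\psi$ from Sec.~IV, consider on $\mathbb R\times S^{m+1}\times S^n$ the metric
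\begin{equation}\label{sol}
ds^2=-dt^2+S(t)^2\bar\gamma,\qquad\bar\gamma=dl^2+r^2d\Omega_m^2+b^2d\Omega_n^2,\qquad b=b_0e^{\psi/n}\le b_0 .
\end{equation}
The Ricci tensor $\bar R_{ij}$ of $\bar\gamma$ is block diagonal. Along the large dimensions it equals $\cR_n[\psi]$. Along $S^n$ its eigenvalue is
\begin{equation}\label{fibre}
\frac{n-1}{b^2}-\frac{\Delta\psi+|\nabla\psi|^2}{n}.
\end{equation}
Hence $\bar R_{ij}>0$ for all sufficiently small $b_0$, as in Ref.~\cite{Lott}.

The first source is a comoving perfect fluid with
\begin{equation}\label{eos}
P=A\rho-B\sqrt\rho,\qquad0\le A\le1,\qquad B>0 .
\end{equation}
Define
\begin{equation}
\nu=\frac{(D-1)(1+A)}{2}>1,\qquad K=\frac{(D-1)B^2}{2(D-2)(\nu-1)^2}.
\end{equation}
A constant rescaling of $\bar\gamma$ changes neither $\bar R_{ij}$ nor $\chi_0$, $r_0/a$ and $b_0/r_0$. We choose the overall scale so small that
\begin{equation}\label{target}
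f_{ij}=\bar R_{ij}-(D-2)K\bar\gamma_{ij}
\end{equation}
is positive definite.

The second source is a sigma model with the Riemannian target $(S^{m+1}\times S^n,f)$ and the Lagrangian
\begin{equation}
L_\Phi=-\tfrac12g^{AB}f_{ij}(\Phi)\,\partial_A\Phi^i\partial_B\Phi^j .
\end{equation}
Since $f>0$, it has no ghosts. Let $\Phi$ be the identity map on each spatial slice. Its field equation reduces to
\begin{equation}
\bar\nabla^if_{ij}-\tfrac12\bar\nabla_j\left(\bar\gamma^{kl}f_{kl}\right)=0,
\end{equation}
which holds by (\ref{target}) and the contracted Bianchi identity. In the trace-reversed Einstein equations, $\Phi$ contributes $f_{ij}$ to $R_{ij}$ and nothing to $R_{tt}$ or $R_{ti}$.

The Ricci tensor of (\ref{sol}) is
\begin{equation}
R_{tt}=-(D-1)\frac{\ddot S}{S},\qquad R_{ti}=0,\qquad
R_{ij}=f_{ij}+\left[S\ddot S+(D-2)(\dot S^2+K)\right]\bar\gamma_{ij}.
\end{equation}
After $f_{ij}$ is subtracted, the remaining equations are those of a $D$-dimensional Friedmann model with curvature $K$. For $\dot S\ne0$ they are equivalent to
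\begin{equation}
\frac{(D-1)(D-2)}{2}\,\frac{\dot S^2+K}{S^2}=\rho,\qquad\dot\rho+(D-1)H(\rho+P)=0 .
\end{equation}
With (\ref{eos}), they are solved by
\begin{equation}\label{S}
\sqrt\rho=\frac{B}{1+A}\left(1+\frac{S^{-\nu}}{\nu-1}\right),\qquad
\dot S=\sqrt{K\left(U^2-1\right)},\qquad U=\frac{(\nu-1)S+S^{1-\nu}}{\nu}.
\end{equation}
The function $U(S)$ has positive second derivative and takes its minimum value $1$ at $S=1$. So $U^2-1$ has a double zero there. The solution with $S>1$ exists for all $t$, and $S-1$, $\dot S$ and $\ddot S$ decay exponentially as $t\to-\infty$. As $t\to+\infty$ we have $H\to\sqrt K(\nu-1)/\nu>0$. Thus the universe is emergent and ends in exponential expansion.

Both sources obey the DEC. For the fluid,
\begin{equation}
\rho+P=\frac{B\sqrt\rho}{\nu-1}\,S^{-\nu}>0,\qquad\rho-P=(1-A)\rho+B\sqrt\rho>0 .
\end{equation}
For $A=1$ it also has $0<dP/d\rho<1$. If $f_i>0$ are the eigenvalues of $f$ relative to $\bar\gamma$, the sigma model has
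\begin{equation}
\rho_\Phi=\frac{1}{2S^2}\sum_jf_j,\qquad P_{\Phi,i}=\frac{f_i}{S^2}-\rho_\Phi ,
\end{equation}
so that $|P_{\Phi,i}|<\rho_\Phi$. The total stress tensor therefore obeys the DEC, and with it the weak and null conditions, in all $D$ dimensions and at all times.

We next check geodesic completeness. The metric has the form $-dt^2+\gamma_t$, with compact slices, $0\le\partial_t\gamma_t\le2H\gamma_t$ and $S\ge1$. Along a geodesic with affine parameter $\tau$ and spatial speed $V$, the quantity $(dt/d\tau)^2-V^2$ is constant and $-HV^2\le d^2t/d\tau^2\le0$. While $dt/d\tau\ge0$, the speed $V$ does not increase. Once $dt/d\tau$ is negative it stays negative, and then $SV$ does not increase. So $V$ and $dt/d\tau$ are bounded, and every geodesic extends for all $\tau$.

Each slice $y=\mathrm{const}$ is totally geodesic and carries the metric $-dt^2+S^2\gamma$. Its throat is a timelike tube of radius $r_0S(t)$, which can be crossed in either direction at any time. Light goes from one pole to the other in conformal time $2L$. Since $\eta$ is unbounded below, a traveller who starts early enough can make any given number of round trips between the two universes.

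\medskip\noindent
{\bf Result 3.} {\it Let $m,n\ge2$, $0\le A\le1$, $B>0$ and $\pi/2<\chi_0<\chi_*(m,n)$. For every sufficiently small $r_0/a$, and then every sufficiently small $b_0/r_0$, there is a smooth, geodesically complete emergent wormhole with mouth angle $\chi_0$. It solves the Einstein equations with the fluid (\ref{eos}) and a ghost-free sigma model, and it obeys the DEC everywhere.}
\medskip

In particular, the conditions of Result 1 and the bound of Result 2 cannot be improved.

\section{Static Extra Dimensions}

In Sec.~V the extra dimensions expand with the universe. We now keep them fixed:
\begin{equation}\label{static}
ds^2=-dt^2+S(t)^2\gamma+b(l)^2d\Omega_n^2,\qquad b=b_0e^{\psi/n},\qquad n\ge2 .
\end{equation}
In this section the source is the stress tensor defined by the Einstein equations. Equation (\ref{null}) is an equality, and completing the square in $\cH$ gives
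\begin{equation}\label{square}
\Ric(k,k)=\cR_{\tilde n}[\psi](e,e)+m\left[\left(\cH+\frac{\psi_e}{m}\right)^2-\cH_\eta\right],\qquad\tilde n=\frac{mn}{m+n}.
\end{equation}

Suppose that the NEC holds at all times and that $\dot S\to\infty$ in the future. If $\psi_e\neq0$, choose the sign of $e$ so that $\psi_e<0$. At the first time when $\cH=-\psi_e/m$ we have $\cH_\eta\ge0$, and hence $\cR_{\tilde n}[\psi](e,e)\ge0$. If $\psi_e=0$, the same follows from the limit $t\to-\infty$. The argument of Sec.~III\,C then gives $\chi_0\le\chi_*(m,\tilde n)$.

Conversely, let $\pi/2<\chi_0<\chi_*(m,\tilde n)$. Section IV gives $r$ and $\psi$ with $\cR_{\tilde n}[\psi]\ge m\sigma\gamma$ for some $\sigma>0$. Let $M=\max|\psi'|/m$. Choose a smooth function $X(\cH)$ with a simple zero at $\cH=0$, equal to $(\cH-M)^2$ for large $\cH$, and satisfying
\begin{equation}
0<X<\sigma+\left[\max(\cH-M,0)\right]^2\qquad(\cH>0).
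\end{equation}
Take a positive solution of $\cH_\eta=X(\cH)$. It decays exponentially in the past, so $S=\exp\int_{-\infty}^\eta\cH\,d\eta$ is emergent. It diverges at a finite value of $\eta$. Since $d\ln H/d\eta=X/\cH-\cH$ is bounded, $H$ has a finite positive limit there. Hence $S=\cH/H\to\infty$ and $t\to\infty$. Both $H$ and $\dot H$ are bounded. By (\ref{square}), the NEC holds strictly along the large dimensions.

It remains to check the other directions. In an orthonormal frame the Ricci tensor is block diagonal. Its components along the large dimensions are $O(1)$, and its eigenvalue along $S^n$ is $(n-1)/b^2+O(1)$. Here $O(1)$ is uniform in time, position and $b_0$. Up to scale, a general null vector is $k_\theta=\partial_t+\cos\theta\,e/S+\sin\theta\,e_y$, where $e_y$ is a unit vector along $S^n$ and $0\le\theta\le\pi/2$. Since $1-\cos\theta\le\sin^2\theta$,
\begin{equation}
\Ric(k_\theta,k_\theta)\ge\Ric(k_0,k_0)+\left(\frac{n-1}{b^2}-C\right)\sin^2\theta>0
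\end{equation}
for small $b_0$.

The only off-diagonal stress is $T_{tl}$, and the strict radial NEC allows it to be removed by a boost. Up to $O(1)$, the eigenvalues of $T^A{}_B$ are $-n(n-1)/(2b^2)$ along the large dimensions and $-(n-1)(n-2)/(2b^2)$ along $S^n$. Hence $\rho-P_i>0$ for small $b_0$. Together with the NEC this is the DEC. The completeness argument of Sec.~V applies without change.

\medskip\noindent
{\bf Result 4.} {\it For emergent wormholes (\ref{static}) with Friedmann regions (\ref{cap}) and $\dot S\to\infty$, the NEC requires $\chi_0\le\chi_*(m,\tilde n)$. For every $\chi_0\in(\pi/2,\chi_*(m,\tilde n))$ there are geodesically complete examples, with arbitrarily small $r_0/a$ and $b_0/r_0$, which obey the DEC and end in exponential expansion.}

\section{Constraints on the Size of the Throat}

The critical angle does not restrict $r_0/a$, but a narrow throat needs a long neck. Take any emergent wormhole which obeys the NEC and has Friedmann regions (\ref{cap}). Put $s=L-l$ and $z=sr'/r$. Multiply the first inequality in (\ref{ray}) by $s$ and integrate by parts:
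\begin{equation}
\int_0^{l_0}\left[\frac{m(z^2+z)}{s}+\frac{s\psi'^2}{n}+\psi'\right]dl\le\epsilon L^2-a\chi_0\Theta(l_0)\le\epsilon L^2+(m+\epsilon a^2)\chi_0^2 .
\end{equation}
The last step uses $r'(l_0)>0$ and Eq.~(\ref{upper}). Now $s\psi'^2/n+\psi'\ge-n/(4s)$, and
\begin{equation}
z^2+z-\frac{n}{4m}\ge(2\xi+1)(z-\xi),\qquad\xi=\frac12\left(\sqrt{1+\frac nm}-1\right).
\end{equation}
Integrating and letting $\epsilon\to0$, we obtain
\begin{equation}\label{length}
\frac{r_0}{a\sin\chi_0}\ \ge\ e^{-\chi_0^2/(2\xi+1)}\left(\frac{a\chi_0}{L}\right)^{\xi}.
\end{equation}

For the solutions (\ref{closed}), the half-length of the neck is
\begin{equation}
l_0=r_0\sqrt{\frac\lambda c}\int_1^{a\sin\chi_0/r_0}\frac{dz}{\sqrt{z^{2\lambda}-1}} .
\end{equation}
Since $\lambda>1$, the integral converges as $c\to0$. Hence $L/a$ is asymptotic to a constant times $(a/r_0)^{\lambda-1}$. The choice $\kappa=m+\sqrt{m^2+mn}$, with equality in (\ref{lam}), gives $\lambda-1=2\kappa/n=1/\xi$. This choice is admissible when $\chi_0$ is near $\pi/2$.

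\medskip\noindent
{\bf Result 5.} {\it The NEC implies the bound (\ref{length}). For all $m,n\ge2$ the exponent $\xi$ is optimal.}

\section{Discussion}

We have obtained necessary and sufficient conditions for a wormhole of the form (\ref{metric}) to seed an emergent universe without exotic matter. Flat and open universes are excluded for any number of extra dimensions, and closed universes are excluded for $n=0$ and $n=1$. For every $n\ge2$ the proposal of Ref.~\cite{Paul} can be realized with the DEC and with explicit matter. Unlike the wormholes of Refs.~\cite{MHC,BKS}, the solutions have no singularity. The extra dimensions neither shrink to zero, as in Ref.~\cite{Kar}, nor decompactify at the throat, as in Ref.~\cite{SV}.

The solutions agree with the known theorems on throats \cite{HV,SV}. The area of the large sphere is least at $l=0$, whereas the full transverse volume $r^mb^n$ is greatest there. Light rays defocus in the large dimensions and focus more strongly in the compact ones. The throat thus belongs to the geometry followed by particles and light with no momentum in the extra dimensions. It is absent in the conformally rescaled Einstein frame of the reduced theory, and the Einstein tensor of the large dimensions alone violates the null condition. The growth of $b$ towards the throat found in Ref.~\cite{SV} does occur. In a closed universe it is by a finite factor, and $b_0$ can still be as small as one wishes.

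Several questions are left open. We have not decided the borderline case $\chi_0=\chi_*$. The necessary conditions do not cover a redshift function, unequal sides, off-diagonal Kaluza--Klein fields, or a metric of the large dimensions which depends on $y$. The target metric of the sigma model is adapted to the solution, and the emergent branch (\ref{S}) is a separatrix, as in the Eddington--Lema\^{\i}tre model. We make no claim of stability. Finally, $b$ varies across each Friedmann region, so the effective Newton constant varies as well. A comparison with observation would have to take this into account.

\end{document}
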